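# Large Solutions of Incompressible MHD Equations with Small Alfvén Numbers in Containers with No-slip Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraichnan predicted in 1965 that a strong background magnetic field suppresses the nonlinear interaction in a conducting fluid. For viscous resistive flows in the whole space, Jiang–Ren–Zhou recently confirmed this by constructing global large solutions with small Alfvén number $\varepsilon$. We treat a fluid confined by no-slip insulating walls that the field crosses. In this setting Alfvén waves cannot escape, and Hartmann layers obstruct uniform Sobolev estimates. For arbitrary positive viscosity and resistivity, we prove that all three-dimensional $H^1$ data of size at most $\varepsilon^{-s}$, with an absolute $s>0$, generate global strong solutions in every smooth periodic duct, channel or toroidal container. The data need no symmetry and no preparation. We also determine the small Alfvén number limit of all Leray–Hopf solutions in an arbitrary smooth container. The velocity vanishes at a polynomial rate, while the magnetic perturbation converges to a diffusion on the space of magnetostatic equilibria, which can be nontrivial.

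## 1. Introduction

Consider a viscous resistive incompressible fluid in a container $\Omega$, placed in a uniform magnetic field. With the normalization of [12], the total field is $\varepsilon^{-1}e+H$, where $e$ is a unit vector and $\varepsilon>0$ is the Alfvén number. In $\Omega$, the velocity $v$ and the perturbation $H$ satisfy

$$
\begin{cases}
v_t+v\cdot\nabla v-\mu\Delta v+\nabla p=(\varepsilon^{-1}e+H)\cdot\nabla H+f,\\
H_t+v\cdot\nabla H-\nu\Delta H=(\varepsilon^{-1}e+H)\cdot\nabla v,\\
\operatorname{div}v=\operatorname{div}H=0 .
\end{cases}\tag{1.1}
$$

Here $\mu,\nu>0$ are the viscosity and the resistivity, and $f$ is a body force. The wall is rigid and everything outside it is an insulator:

$$
v|_{\partial\Omega}=0,\qquad \operatorname{curl}H=0,\ \operatorname{div}H=0\ \text{ outside }\overline\Omega,\qquad H\text{ is continuous across }\partial\Omega .\tag{1.2}
$$

The ambient space $\mathbb M$ is $\mathbb R^3$, $\mathbb R^2\times\mathbb T$ or $\mathbb R\times\mathbb T^2$, with arbitrary periods. We assume $e_1\ne0$. A *container* is a bounded, connected, open set $\Omega\subset\mathbb M$ with smooth boundary. We call it *symmetric* in the following two cases.

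- **Ducts and channels.** $\Omega=D\times\mathbb T$, where $D$ is a bounded smooth domain in $\mathbb R^2$ or in $\mathbb R\times\mathbb T$.
- **Toroidal containers.** $\Omega\subset\mathbb R^3$ is obtained by rotating a bounded smooth plane domain $D$ about the $x_1$-axis, $\overline\Omega$ does not meet this axis, and $e=(1,0,0)$.

The shape of the cross-section $D$ is arbitrary.

### 1.1. Motivation

Kraichnan [13] argued that a strong field weakens the interaction of Alfvén waves. Jiang, Ren and Zhou [12] formulate this as follows: data of size $\ll\varepsilon^{-s}$ should produce global strong solutions, for some $s>0$. The large-data results closest to ours are listed below.

| Coefficients | Domain | Reference |
|---|---|---|
| $\mu=\nu=0$ | whole space | Bardos–Sulem–Sulem [1] |
| $\mu>0$, $\nu=0$ | plane; periodic box | Zhang [17]; Jiang–Jiang [10] |
| $\mu=\nu>0$ | whole space | Cai–Cui–Jiang–Liu [2] |
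| $\mu,\nu>0$ | whole space | Jiang–Ren–Zhou [12] |
| $\mu,\nu>0$ | symmetric containers with (1.2) | this paper |

The whole-space proofs in [1, 2, 12] rest on two facts. Counter-propagating waves separate, and spatial derivatives commute with the singular term. Both fail in a container. The waves are reflected and meet again. The wall also creates Hartmann layers, of formal thickness $\varepsilon$ and amplitude one, together with other layers where it is tangent to the field; see [15, 7]. The usual $H^1$ estimate then contains the factor $\varepsilon^{-2}$, so it does not even give a lifespan independent of $\varepsilon$.

To our knowledge, no large-data regularity theorem of this kind was known for (1.1)–(1.2). We prove one without constructing any boundary layer.

Two earlier ideas guide the proof.

- Fast oscillation enhances dissipation when it has no eigenfunctions of finite Dirichlet energy. This is due to Constantin–Kiselev–Ryzhik–Zlatoš [4]. A related overdetermined problem governs the damping of sound by no-slip walls in Desjardins–Grenier–Lions–Masmoudi [5].
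- Regularity in one direction gives the three-dimensional equations two-dimensional scaling; see Iftimie [9] and Chemin–Desjardins–Gallagher–Grenier [3].

The new ingredients are a quantitative damping inequality for Alfvén waves (Lemma 3.1) and a subcritical estimate that holds up to the wall (Lemma 3.4).

### 1.2. Reformulation

We extend $v$ by zero and use the variational form of (1.1)–(1.2), in the tradition of Ladyzhenskaya–Solonnikov [14]. Define

$$
\begin{aligned}
\mathcal V_1&:=\{v\in H^1(\mathbb M):\operatorname{div}v=0,\ v=0\text{ outside }\Omega\},\\
\mathcal V_2&:=\{H\in H^1(\mathbb M):\operatorname{div}H=0,\ \operatorname{curl}H=0\text{ outside }\overline\Omega\}.
\end{aligned}
$$

Let $\mathcal V:=\mathcal V_1\times\mathcal V_2$, and let $\mathcal H$ be its closure in $L^2(\mathbb M)$. Write $\partial_e:=e\cdot\nabla$. For $U=(v,H)$, $U'=(v',H')$ and $\Phi=(\varphi,\psi)$, set

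$$
\begin{aligned}
\langle LU,\Phi\rangle&:=\mu\langle\nabla v,\nabla\varphi\rangle+\nu\langle\nabla H,\nabla\psi\rangle,\\
\langle AU,\Phi\rangle&:=-\langle\partial_eH,\varphi\rangle-\langle\partial_ev,\psi\rangle,\\
\langle N(U,U'),\Phi\rangle&:=-\int_\Omega(v'\otimes v-H'\otimes H):\nabla\bar\varphi-\int_\Omega(H'\otimes v-v'\otimes H):\nabla\bar\psi .
\end{aligned}
$$

The operator $L$ is positive and self-adjoint on $\mathcal H$. The operator $A:\mathcal V\to\mathcal H$ is bounded and skew-symmetric. For real $U\in\mathcal V$ we have $\langle N(U,U),U\rangle=0$. Our problem is

$$
U_t+LU+\varepsilon^{-1}AU+N(U,U)=(f,0),\qquad U|_{t=0}=U^0=(v^0,H^0).\tag{1.3}
$$

A *Leray–Hopf solution* is a weakly continuous solution in $L^\infty_t\mathcal H\cap L^2_t\mathcal V$ that satisfies the energy inequality. A *strong solution* belongs locally in time to $C_t\mathcal V\cap L^2_tD(L)$. The standard facts about this setting are collected in Appendix A.

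## 2. Main results

We use the following notation.

(1) The norm and inner product of $L^2(\mathbb M)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We norm $\mathcal V$ by $\|\nabla U\|$, and $\|\cdot\|_*$ is the dual norm. The constant in $a\lesssim b$ depends only on $\Omega,e,\mu,\nu$. Always $0<\varepsilon\le1$, and $\langle k\rangle:=1+|k|$.

(2) Time norms are taken over $\mathbb R_+$, and $Q:=\mathbb R_+\times\Omega$. With $\beta:=1/36$, put

$$
\|U\|_E:=\|U\|_{L^\infty_tL^2}+\|\nabla U\|_{L^2_tL^2},\qquad \|U\|_X:=\|U\|_E+\varepsilon^{-\beta}\|v\|_{L^2(Q)} .
$$

### 2.1. Global solutions in symmetric containers

**Theorem 2.1.** *Let $\Omega$ be symmetric, $\mu,\nu>0$ and $s:=1/20000$. There is $\varepsilon_0=\varepsilon_0(\Omega,e,\mu,\nu)>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $U^0\in\mathcal V$ and*

$$
\|\nabla U^0\|+\|f\|_{L^2_tH^1(\Omega)}\le\varepsilon^{-s},\tag{2.1}
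$$

*then (1.3) has a global strong solution $U$. It is the only Leray–Hopf solution with these data, and*

$$\|U\|_E\lesssim\|U^0\|+\|f\|_{L^2(Q)}.$$

In particular, any fixed datum and force give a global strong solution once the applied field is strong enough. Neither is assumed to be symmetric.

We outline the proof. After a Fourier expansion along the symmetry direction, the nonlinearity has the scaling of a two-dimensional flow. It is therefore bounded in the energy space, but it is not small there. Smallness comes from three observations.

1. *The wall damps the velocity.* An oscillating eigenmode of $A$ in $\mathcal V$ would have no exterior field. It would then solve a transport equation along $e$ with compact support, and so vanish. Lemma 3.1 makes this quantitative.
2. *Linear solutions do not concentrate.* The derivative $\varepsilon\partial_t$ commutes with the boundary conditions, and it controls the vorticity and the current along field lines. Through most points near a smooth wall there passes a field segment inside $\Omega$ that is much longer than the scale under study. This gives a subcritical gain, even at tangencies (Lemma 3.4).
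3. *Every nonlinear term involves a velocity.* The magnetic field need not become small. However, its self-interaction occurs only in the momentum equation, and the response to that equation is small by the first observation (Lemma 3.5).

The same argument shows that the nonlinear interaction vanishes, uniformly in time.

**Theorem 2.2.** *In the setting of Theorem 2.1, let $U^{\rm L}$ solve (1.3) with the term $N(U,U)$ removed. Then*

$$
\|U-U^{\rm L}\|_E\lesssim\varepsilon^{2s},\qquad \|v\|_{L^2(Q)}\lesssim\varepsilon^{1/40}.
$$

**Remark 2.1.** The exponents are not optimized, and $s$ is much smaller than the whole-space value $1/3$ in [12]. The symmetry of $\Omega$ is used in an essential way: we do not prove regularity in a general container, or in a ball. The case $\mu=0$ raised in [12] is not treated here.

### 2.2. Small Alfvén number limit problem

For ideal incompressible flows with well-prepared data, the limit $\varepsilon\to0$ was studied by Goto [8] and, in a slab, by Jiang–Ju–Xu [11]. For general data in the whole space the limit is zero [2, 12]. In a container, part of the magnetic field can survive. Define the closed subspace

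$$
\mathcal K:=\{H\in\mathcal V_2:\langle\partial_eH,\varphi\rangle=0\text{ for all }\varphi\in\mathcal V_1\}.
$$

It consists of the fields whose linearized Lorentz force $\operatorname{curl}H\times e$ is a gradient in $\Omega$. Let $\Pi$ be the orthogonal projection onto the $L^2$-closure $\overline{\mathcal K}$. Let $H^\infty\in C_t\overline{\mathcal K}\cap L^2_t\mathcal K$ be the unique solution of

$$
\frac{d}{dt}\langle H^\infty,\psi\rangle+\nu\langle\nabla H^\infty,\nabla\psi\rangle=0\quad(\psi\in\mathcal K),\qquad H^\infty|_{t=0}=\Pi H^0 .\tag{2.2}
$$

**Theorem 2.3.** *Let $\Omega$ be any container, $U^0\in\mathcal H$ and $f\in L^2(Q)$. Put $E_0:=\|U^0\|+\|f\|_{L^2(Q)}$. For each $\varepsilon$, let $(v^\varepsilon,H^\varepsilon)$ be any Leray–Hopf solution of (1.3). Then*

$$
\|v^\varepsilon\|_{L^2(Q)}\lesssim\varepsilon^{1/72}(E_0+E_0^2),\tag{2.3}
$$

*and $H^\varepsilon\to H^\infty$ in $L^2((0,T)\times\Omega)$ as $\varepsilon\to0$, for every $T<\infty$.*

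**Remark 2.2.** Let $\Omega\subset\mathbb R^3$ be a solid of revolution about the axis $e$, with cylindrical radius $\rho$. For a smooth function $g$ vanishing near $0$, the current $j=g(\rho)e_\theta\mathbf 1_\Omega$ is divergence free, and $j\times e$ is a gradient in $\Omega$. Hence $\operatorname{curl}(-\Delta)^{-1}j\in\mathcal K$. So $\mathcal K$ is infinite-dimensional, and the limit is nonzero whenever $H^0$ is not orthogonal to it.

Sections 3, 4 and 5 prove the three theorems in turn.

## 3. Proof of Theorem 2.1

In Sections 3.1 and 3.2 the container is arbitrary. Fields may be complex, and $N$ is extended as a complex bilinear map.

Let $d$ be a smooth function on $\mathbb M$ that is positive exactly on $\Omega$. We take it equal to the signed distance near $\partial\Omega$ and locally constant away from a tubular neighbourhood of $\partial\Omega$. If $\Omega$ is symmetric, we take $d$ invariant.

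Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_\delta:=\chi(d/\delta)$ and $S_\delta:=\{0<d<2\delta\}$. For small $\delta$, the trace inequality on the level sets of $d$ gives

$$
\|F\|_{L^2(S_\delta)}\lesssim\delta^{1/2}\|F\|_{H^1(\Omega)},\qquad
\|\chi_\delta F\|_{H^1}+\|(1-\chi_\delta)F\|_{H^1}\lesssim\delta^{-1/2}\|F\|_{H^1}.\tag{3.1}
$$

### 3.1. A damping inequality

**Lemma 3.1.** *For all $U=(v,H)\in\mathcal V$ and $\lambda\in\mathbb R$,*

$$
\|v\|\lesssim\|\nabla U\|^{17/18}\,\|(i\lambda+A)U\|_*^{1/18}.\tag{3.2}
$$

*Proof.* Normalize $\|\nabla U\|=1$, so that $\|U\|_{H^1}\lesssim1$ by (A.1). It suffices to prove $\|v\|\lesssim\kappa^{1/18}$ whenever $\kappa>0$ is small and $\|(i\lambda+A)U\|_*\le\kappa$.

The fields

$$
g_1:=i\lambda v-\partial_eH,\qquad g_2:=i\lambda H-\partial_ev
$$

belong to $L^2(\mathbb M)$ and are divergence free. They satisfy

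$$
|\langle g_1,\varphi\rangle|\le\kappa\|\nabla\varphi\|,\qquad |\langle g_2,\psi\rangle|\le\kappa\|\nabla\psi\|\tag{3.3}
$$

for all $\varphi\in\mathcal V_1$ and all $\psi\in H^1(\mathbb M)$ with $\operatorname{curl}\psi=0$ outside $\overline\Omega$. Here $\psi$ need not be divergence free, since its Leray projection on $\mathbb M$ belongs to $\mathcal V_2$ and has the same pairing with $g_2$.

Fix a smooth, compactly supported real function $w=w(x_1)$ that equals $x_1/e_1$ on $\Omega$. Then $\partial_ew=1$ on $\Omega$.

(1) *Large and small frequencies.* Testing with $U$ gives $|\lambda|\|U\|^2\le\|U\|+\kappa$. Hence

$$
\|U\|\le|\lambda|^{-1}+(\kappa/|\lambda|)^{1/2}.\tag{3.4}
$$

This settles the case $|\lambda|\ge\kappa^{-1/18}$.

Next take $\psi=wv$ in (3.3). Since $\operatorname{Re}\langle\partial_ev,wv\rangle=-\frac12\|v\|^2$, we obtain $\|v\|^2\lesssim|\lambda|\|v\|+\kappa$. This settles the case $|\lambda|\le\kappa^{1/18}$.

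From now on, $\kappa^{1/18}\le|\lambda|\le\kappa^{-1/18}$. Then (3.4) gives $|\lambda|\|U\|\lesssim1$, and therefore $\|g_1\|+\|g_2\|\lesssim1$. In the remaining steps we take $\delta=\kappa$.

(2) *The exterior field is small.* Set $b:=\|H\|_{L^2(\mathbb M\setminus\Omega)}$. The field $\psi=\chi_\delta H$ equals $H$ outside $\Omega$, so it is admissible in (3.3). By (3.1),

$$
|\lambda|b^2\le|\lambda|\int\chi_\delta|H|^2\lesssim\|\partial_ev\|\,\|H\|_{L^2(S_\delta)}+\kappa\delta^{-1/2}\lesssim\kappa^{1/2}.
$$

Our restriction on $\lambda$ then gives

$$
b+|\lambda|b\lesssim\kappa^{1/4-1/36}=\kappa^{2/9}.\tag{3.5}
$$

(3) *The induction residual is small on all of $\mathbb M$.* Let $\|\psi\|_{H^1(\mathbb M)}\le1$, and write $\psi=(1-\chi_\delta)\psi+\chi_\delta\psi$. The first part is supported in $\Omega$, so (3.3) applies to it. For the second part, note that $g_2=i\lambda H$ outside $\Omega$. We get

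$$
|\langle g_2,\psi\rangle|\lesssim\kappa\delta^{-1/2}+\delta^{1/2}+|\lambda|b\lesssim\kappa^{2/9}.\tag{3.6}
$$

(4) *The momentum residual is small on all of $\mathbb M$.* Let $\|\varphi\|_{H^1(\mathbb M)}\le1$. Solve

$$\Delta q=\operatorname{div}\varphi\ \text{ in }\Omega,\qquad \partial_nq=\varphi\cdot n\ \text{ on }\partial\Omega,$$

and extend $q$ to $\mathbb M$ with $\|q\|_{H^2}\lesssim1$. Since $\operatorname{div}g_1=0$, we may replace $\varphi$ by $\varphi':=\varphi-\nabla q$. This field is divergence free in $\Omega$ and tangent to the wall.

Now $\varphi'\cdot\nabla d\in H^1_0(\Omega)$. By Hardy's inequality, $\sigma:=\varphi'\cdot\nabla\chi_\delta\,\mathbf 1_\Omega$ satisfies $\|\sigma\|\lesssim1$. It is supported in $\overline{S_\delta}$, so $\|\sigma\|_{L^{6/5}}\lesssim\delta^{1/3}$. It has mean zero, because $\sigma=-\operatorname{div}((1-\chi_\delta)\varphi')$.

Let $\mathcal B$ be Bogovskii's right inverse of the divergence. It maps mean-zero functions in $L^p(\Omega)$ boundedly into $W^{1,p}_0(\Omega)$ for all $1<p<\infty$ [6, Chapter III]. Then

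$$\varphi_\delta:=(1-\chi_\delta)\varphi'+\mathcal B\sigma\in\mathcal V_1.$$

By (3.1) and the embedding $W^{1,6/5}\subset L^2$,

$$
\|\nabla\varphi_\delta\|\lesssim\delta^{-1/2},\qquad\|\varphi'-\varphi_\delta\|_{L^2(\Omega)}\lesssim\delta^{1/3}.
$$

Hence $\Omega$ contributes $O(\kappa\delta^{-1/2}+\delta^{1/3})$ to $\langle g_1,\varphi'\rangle$.

Outside $\Omega$ we have $g_1=-\partial_eH$. We integrate by parts there and use the exterior trace inequality $\|H\|^2_{L^2(\partial\Omega)}\lesssim b\|H\|_{H^1}$. This bounds the exterior contribution by $C(b+b^{1/2})$. Altogether,

$$
|\langle g_1,\varphi\rangle|\lesssim\kappa^{1/9}.\tag{3.7}
$$

(5) *Transport along the field.* The fields $z^\pm:=v\pm H$ satisfy $(i\lambda\mp\partial_e)z^\pm=g_1\pm g_2$ on $\mathbb M$. Pair this equation with $wz^\pm$ and take real parts. By (3.6) and (3.7),

$$
\Big|\int_{\mathbb M}(\partial_ew)|z^\pm|^2\Big|\lesssim\kappa^{1/9}.
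$$

Outside $\Omega$ we have $|z^\pm|=|H|$. Therefore $\|z^\pm\|^2_{L^2(\Omega)}\lesssim\kappa^{1/9}+b^2\lesssim\kappa^{1/9}$. Since $2v=z^++z^-$, the lemma follows. $\square$

### 3.2. Estimates for linear solutions

Write $S(t)U^0+\mathcal SF$ for the variational solution of

$$
U_t+LU+\varepsilon^{-1}AU=F,\qquad U|_{t=0}=U^0.\tag{3.8}
$$

Since $A$ is skew-symmetric, $\|U\|_E\lesssim\|U^0\|+\|F\|_{L^2_t\mathcal V^*}$ uniformly in $\varepsilon$.

**Lemma 3.2.** *We have*

$$
\|S(t)U^0+\mathcal SF\|_X\lesssim\|U^0\|+\|F\|_{L^2_t\mathcal V^*},\tag{3.9}
$$

$$
\|\mathcal S(f,0)\|_X\lesssim\varepsilon^\beta\|f\|_{L^2(Q)}.\tag{3.10}
$$

*Proof.* First let $U=\mathcal SF$. Extend $U$ and $F$ by zero to $t<0$ and take the Fourier transform in time:

$$
(i\tau+L+\varepsilon^{-1}A)\hat U=\hat F.\tag{3.11}
$$

Pairing with $\hat U$ and taking real parts gives $\|\nabla\hat U\|\lesssim\|\hat F\|_*$. Therefore

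$$\|(i\varepsilon\tau+A)\hat U\|_*=\varepsilon\|\hat F-L\hat U\|_*\lesssim\varepsilon\|\hat F\|_*.$$

By Lemma 3.1,

$$
\|\hat v\|\lesssim\varepsilon^{1/18}\|\nabla\hat U\|^{17/18}\|\hat F\|_*^{1/18}.\tag{3.12}
$$

Plancherel's theorem now yields

$$
\|v\|_{L^2(Q)}\lesssim\varepsilon^{2\beta}\|F\|_{L^2_t\mathcal V^*}.\tag{3.13}
$$

If $F=(f,0)$, the energy identity gives

$$\|U\|_E^2\lesssim\|f\|_{L^2(Q)}\|v\|_{L^2(Q)}\lesssim\varepsilon^{2\beta}\|f\|^2_{L^2(Q)}.$$

Together with (3.13), this proves (3.10).

Finally let $U=S(t)U^0$, and put $\zeta(t):=\min\{t/t_1,1\}$. Then $\zeta U=\mathcal S(\zeta'U)$, so (3.13) gives

$$
\|v\|_{L^2(Q)}\lesssim\big(t_1^{1/2}+\varepsilon^{2\beta}t_1^{-1/2}\big)\|U^0\|.
$$

Choosing $t_1=\varepsilon^{2\beta}$ completes the proof of (3.9). $\square$

### 3.3. A subcritical estimate

For the rest of Section 3, $\Omega$ is symmetric. Let $G_\theta$, $\theta\in\mathbb R/2\pi\mathbb Z$, be the action of the translations or rotations on vector fields. It is unitary on $\mathcal H$ and on $\mathcal V$, and it commutes with $L$ and $A$. Also $G_\theta N(U,U')=N(G_\theta U,G_\theta U')$.

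We say that $F$ has *mode* $k\in\mathbb Z$ if $G_\theta F=e^{ik\theta}F$. Every field has an orthogonal expansion $F=\sum_kF_k$ into modes. The operators $S(t)$ and $\mathcal S$ preserve modes, and $N$ adds them.

**Lemma 3.3.** *Let $F$ have mode $k$. The following bounds hold uniformly in $k$.*

(a) $\|F\|_{L^4(\Omega)}^2\lesssim\|F\|_{L^2(\Omega)}\|F\|_{H^1(\Omega)}$.

(b) *Let $S$ lie in a fixed small neighbourhood of $\overline\Omega$. Suppose that $S$ meets each orbit in length $O(r)$, and that its projection to the cross-sectional plane has area $O(m)$. Then*

$$\int_S|F|\lesssim r\,m^{1/2}\|F\|.$$

*In particular, $\int_{B_r(x)}|F|\lesssim r^2\|F\|$ for $x\in\Omega$ and small $r$.*

(c) $\langle k\rangle\|F\|_{L^2(\Omega)}\lesssim\|F\|_{H^1(\Omega)}$. *If $U\in\mathcal V$ has mode $k$, then $\langle k\rangle\|U\|\lesssim\|\nabla U\|$.*

*Proof.* Near $\overline\Omega$, use coordinates $(y,\theta)$ with $y$ in the cross-sectional plane. Volume is comparable to $dy\,d\theta$, and $|F|$ depends only on $y$. Thus (a) is the two-dimensional Ladyzhenskaya inequality for $|F|$, and (b) is the Cauchy–Schwarz inequality in $y$.

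The generator of $G_\theta$ is a first-order operator with bounded coefficients on $\Omega$. This proves the first part of (c). For translations it also proves the second part, by (A.1).

For rotations, it remains to bound $H$ on all of $\mathbb R^3$. Let $a\in\dot H^1(\mathbb R^3)$ be the divergence-free vector potential of $H$. It has mode $k$, and $\|a\|_{H^1(\Omega)}\lesssim\|\nabla a\|=\|H\|$. Hence

$$
\|H\|^2=\int_\Omega\operatorname{curl}H\cdot\bar a\lesssim\langle k\rangle^{-1}\|\nabla H\|\,\|H\|.\qquad\square
$$

Fix a radial mollifier $\varrho$ supported in the unit ball. Put $\varrho_r:=r^{-3}\varrho(\cdot/r)$ and $F^r:=F*\varrho_r$. Mollification preserves modes. For a homogeneous linear solution $U=S(t)U^0$ with $U^0\in D(L)$, define

$$
V:=\varepsilon U_t,\qquad \mathfrak m(U):=\|U\|_X+\|V\|_E .
$$

Since $V=-S(t)(A+\varepsilon L)U^0$, Lemma 3.2 gives

$$
\mathfrak m(U)\lesssim\|\nabla U^0\|+\varepsilon\|LU^0\|.\tag{3.14}
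$$

**Lemma 3.4.** *There is $r_0>0$ with the following property. If $U$ is such a solution with a single mode, and $\varepsilon^{2/3}\le h\le r_0$, then*

$$
\|U-U^h\|_{L^4(Q)}\lesssim(h^{1/28}+\varepsilon^{1/12})\,\mathfrak m(U).\tag{3.15}
$$

*Proof.* The main step is the pointwise bound

$$
|U^{r/2}(x,t)-U^r(x,t)|\lesssim r^{1/14}\big(\|\nabla U(t)\|+\|\nabla V(t)\|\big),\qquad x\in\Omega,\quad \varepsilon^{2/3}\le r\le r_0 .\tag{3.16}
$$

To prove it, fix $x$ and $t$. Put $\omega:=\operatorname{curl}v$ and $j:=\operatorname{curl}H$; both are supported in $\overline\Omega$. Write $V=(V_1,V_2)$. Testing (3.8) with curls of fields in $C_c^\infty(\Omega)$ gives

$$
\partial_ej=\operatorname{curl}V_1-\varepsilon\mu\Delta\omega,\qquad
\partial_e\omega=\operatorname{curl}V_2-\varepsilon\nu\Delta j\qquad\text{in }\Omega.\tag{3.17}
$$

(1) *Representation.* The function $\varrho_{1/2}-\varrho_1$ is radial with mean zero. By Newton's theorem it is the Laplacian of a smooth function supported in the unit ball. Also $\Delta v=-\operatorname{curl}\omega$ and $\Delta H=-\operatorname{curl}j$ on $\mathbb M$.

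It follows that each component of $U^{r/2}(x)-U^r(x)$ has the form $\int K\cdot g$, where $g\in\{\omega,j\}$ and

$$
\operatorname{supp}K\subset\overline{B_r(x)},\qquad|\nabla^nK|\lesssim r^{-2-n}\quad(n\le2).
$$

Set $\delta:=r^{8/7}$ and $\ell:=r^{6/7}$. Split $K=\chi_\delta K+K'$.

(2) *The part next to the wall.* The projection of $S_\delta\cap B_r(x)$ has area $O(r\delta)$. By Lemma 3.3(b),

$$
\Big|\int\chi_\delta K\cdot g\Big|\lesssim r^{-2}\,r\,(r\delta)^{1/2}\|g\|=r^{1/14}\|g\|.
$$

(3) *Sliding the rest along the field.* Choose $e'\in\{e,-e\}$ with $e'\cdot\nabla d(x)\ge0$. Then $e'\cdot\nabla d\ge-C\ell$ on $B_{2\ell}(x)$. For $y\in\operatorname{supp}K'$ and $0\le a\le\ell$, we deduce

$$
d(y+ae')\ge\delta-C\ell^2\ge\delta/2,
$$

because $\ell^2=r^{12/7}$ and $r_0$ is small. Thus every translate $K'(\cdot-ae')$ is compactly supported in $\Omega$, and (3.17) can be tested with it.

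Let $I(a):=\int K'(y-ae')\cdot g(y)\,dy$. We have $|K'|\lesssim r^{-2}$ and $|\Delta K'|\lesssim r^{-2}\delta^{-2}$. So (3.17) and Lemma 3.3(b) give

$$
|I'(a)|\lesssim\|\nabla V\|+\varepsilon\delta^{-2}\|\nabla U\|.
$$

Since $\varepsilon\le r^{3/2}$, we have $\varepsilon\ell\delta^{-2}=\varepsilon r^{-10/7}\le r^{1/14}$. Hence

$$
|I(0)-I(a)|\lesssim r^{1/14}(\|\nabla U\|+\|\nabla V\|),\qquad 0\le a\le\ell .
$$

The averaged kernel $\ell^{-1}\int_0^\ell K'(\cdot-ae')\,da$ is $O(r^{-1}\ell^{-1})$. It is supported in a tube of radius $r$ and length $O(\ell)$. Since $e$ is transversal to the orbits, Lemma 3.3(b) applies to this tube with $m=r\ell$. It gives

$$
\Big|\ell^{-1}\int_0^\ell I(a)\,da\Big|\lesssim(r/\ell)^{1/2}\|g\|=r^{1/14}\|g\|.
$$

The last two bounds control $I(0)=\int K'\cdot g$. Together with step (2), this proves (3.16).

(4) *Summation.* Choose $r_1=2^{-J}h\in[\varepsilon^{2/3}/2,\varepsilon^{2/3})$. Summing (3.16) over $r=h,h/2,\dots,2r_1$ gives

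$$\|U^{r_1}-U^h\|_{L^2_tL^\infty(\Omega)}\lesssim h^{1/14}\mathfrak m(U).$$

The same difference is $O(\mathfrak m(U))$ in $L^\infty_tL^2$. Its norm in $L^4(Q)$ is therefore $O(h^{1/28}\mathfrak m(U))$.

For the remaining part, use the identity $\varepsilon\langle LU,U\rangle=-\operatorname{Re}\langle V,U\rangle$. It gives $\|\nabla U\|_{L^\infty_tL^2}\lesssim\varepsilon^{-1/2}\mathfrak m(U)$, and hence

$$
\|U-U^{r_1}\|_{L^\infty_tL^2}\lesssim r_1\varepsilon^{-1/2}\mathfrak m(U)\le\varepsilon^{1/6}\mathfrak m(U).
$$

This difference is $O(\mathfrak m(U))$ in $L^2_tH^1$. By Lemma 3.3(a), its norm in $L^4(Q)$ is $O(\varepsilon^{1/12}\mathfrak m(U))$. This proves (3.15). $\square$

### 3.4. A bilinear estimate

Define $B(U,U'):=\mathcal SN(U,U')$ and $\eta:=\varepsilon^{1/2100}$.

**Lemma 3.5.** *Let $U$ and $U'$ each have a single mode and finite $X$-norm. Then*

$$
\|B(U,U')\|_X\lesssim\|U\|_X\|U'\|_X.\tag{3.18}
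$$

*If, in addition, $U$ is a homogeneous linear solution as in Lemma 3.4 and $\varepsilon$ is small, then*

$$
\|B(U,U')\|_X+\|B(U',U)\|_X\lesssim\eta\,\mathfrak m(U)\|U'\|_X.\tag{3.19}
$$

*Proof.* By (3.9), $\|B(U,U')\|_X$ is bounded by the $L^2(Q)$ norm of the tensors in the definition of $N$. Lemma 3.3(a) gives $\|U\|_{L^4(Q)}\lesssim\|U\|_E$, and likewise for $U'$. This proves (3.18).

For (3.19), take $h:=\varepsilon^{1/75}$ and split, on $\Omega$,

$$
U=(U-U^h)+(v^h,0)+(0,H^h).
$$

By Lemma 3.4, the first part contributes at most $C(h^{1/28}+\varepsilon^{1/12})\mathfrak m(U)\|U'\|_X$.

For the other two parts, Lemma 3.3(b) gives, for any $F$ with a single mode,

$$
\|F^h\|_{L^\infty(\Omega)}\lesssim h^{-1}\|F\|,\qquad\|\nabla F^h\|_{L^\infty(\Omega)}\lesssim h^{-2}\|F\|.
$$

The tensors that contain a velocity therefore satisfy

$$
\begin{aligned}
\big\||v^h||U'|\big\|_{L^2(Q)}&\lesssim h^{-1}\|v\|_{L^2(Q)}\|U'\|_{L^\infty_tL^2}\lesssim h^{-1}\varepsilon^\beta\,\mathfrak m(U)\|U'\|_X,\\
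\big\||H^h||v'|\big\|_{L^2(Q)}&\lesssim h^{-1}\|H\|_{L^\infty_tL^2}\|v'\|_{L^2(Q)}\lesssim h^{-1}\varepsilon^\beta\,\mathfrak m(U)\|U'\|_X .
\end{aligned}
$$

Only the products of $H^h$ with $H'$ remain, and they occur only in the momentum equation. Both fields are divergence free, and the test field $\varphi$ vanishes on the wall. After an integration by parts, these products act as the body forces $H^h\cdot\nabla H'$ and $H'\cdot\nabla H^h$.

The $L^2(Q)$ norms of these forces are $O(h^{-2}\mathfrak m(U)\|U'\|_E)$. By (3.10), they contribute $O(\varepsilon^\beta h^{-2}\mathfrak m(U)\|U'\|_X)$.

Finally, $h^{1/28}=\eta$, $\ \varepsilon^{1/12}\le\eta$, and $\varepsilon^\beta h^{-2}=\varepsilon^{1/900}\le\eta$. $\square$

### 3.5. Construction and regularity of the solution

We work in the Banach space of real fields in $C_t\mathcal H\cap L^2_t\mathcal V$ for which

$$
|\!|\!|U|\!|\!|:=\sum_{k\in\mathbb Z}\|U_k\|_X<\infty .
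$$

Summing (3.18) over pairs of modes gives $|\!|\!|B(U,U')|\!|\!|\lesssim|\!|\!|U|\!|\!|\,|\!|\!|U'|\!|\!|$.

(1) *Splitting the data.* Put $\Lambda:=\varepsilon^{-4s}$. Using the spectral projections of $L$, write

$$
U^\flat:=\mathbf 1_{[0,\Lambda^2]}(L)U^0,\qquad U^\sharp:=U^0-U^\flat,\qquad W:=S(t)U^\flat .
$$

These projections commute with $G_\theta$. By Lemma 3.3(c),

$$\langle k\rangle\|U_k^\flat\|\lesssim\|\nabla U^\flat_k\|\lesssim\Lambda\|U^\flat_k\|,$$

so only modes with $|k|\lesssim\Lambda$ occur in $W$. Since $\varepsilon\Lambda\le1$, (3.14) gives $\mathfrak m(W_k)\lesssim\|\nabla U^0_k\|$. The Cauchy–Schwarz inequality and (2.1) now yield

$$
\sum_k\mathfrak m(W_k)\lesssim\Lambda^{1/2}\|\nabla U^0\|\le\varepsilon^{-3s}.\tag{3.20}
$$

Similarly,

$$
\sum_k\|U_k^\sharp\|\lesssim\sum_k\min\{\Lambda^{-1},\langle k\rangle^{-1}\}\|\nabla U^0_k\|\lesssim\Lambda^{-1/2}\varepsilon^{-s}=\varepsilon^s,
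\qquad
\sum_k\|f_k\|_{L^2(Q)}\lesssim\varepsilon^{-s}.
$$

By Lemma 3.2, the field $R^0:=S(t)U^\sharp+\mathcal S(f,0)$ satisfies

$$|\!|\!|R^0|\!|\!|\lesssim\varepsilon^s+\varepsilon^{\beta-s}\lesssim\varepsilon^s.$$

(2) *The fixed point.* The field $U=W+R$ solves (1.3) if

$$
R=R^0-B(W,W)-B(W,R)-B(R,W)-B(R,R).\tag{3.21}
$$

Since $8s<1/2100$, we have $\eta\le\varepsilon^{8s}$. Summing (3.19) over pairs of modes and using (3.20), we obtain

$$
|\!|\!|B(W,W)|\!|\!|\lesssim\varepsilon^{2s},\qquad
|\!|\!|B(W,R)|\!|\!|+|\!|\!|B(R,W)|\!|\!|\lesssim\varepsilon^{5s}|\!|\!|R|\!|\!|.\tag{3.22}
$$

For small $\varepsilon$, the right side of (3.21) is therefore a contraction on a ball of radius $C\varepsilon^s$. We obtain a global solution $U=W+R$ with

$$
|\!|\!|R|\!|\!|\lesssim\varepsilon^s,\qquad|\!|\!|U|\!|\!|<\infty.\tag{3.23}
$$

Since $U\in L^4(Q)$, we have $U_t\in L^2_t\mathcal V^*$. So $U$ satisfies the energy equality. It is thus a Leray–Hopf solution, and it obeys the bound on $\|U\|_E$ stated in the theorem.

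(3) *Regularity and uniqueness.* By Lemma A.2, $U$ coincides with the maximal strong solution on its interval of existence $[0,T^*)$. In the coordinates $(y,\theta)\in D\times(\mathbb R/2\pi\mathbb Z)$, define

$$Y(t):=\|U(t)\|_{L^4_yL^\infty_\theta}.$$

Then $Y\lesssim\sum_k\|U_k\|_{L^4(\Omega)}$. By Lemma 3.3(a) and (3.23), $Y\in L^4(\mathbb R_+)$.

Apply the two-dimensional Ladyzhenskaya inequality to $y\mapsto\|\nabla U(y,\cdot)\|_{L^2_\theta}$, and use (A.2). This gives

$$
\|N(U,U)\|\lesssim\big\||U||\nabla U|\big\|_{L^2(\Omega)}\lesssim Y\,\|\nabla U\|^{1/2}\|LU\|^{1/2}.
$$

Pairing (1.3) with $LU$, we get

$$
\frac d{dt}\langle LU,U\rangle+\|LU\|^2\lesssim Y^4\langle LU,U\rangle+\varepsilon^{-2}\|\nabla U\|^2+\|f\|^2_{L^2(\Omega)} .
$$

The last two terms are integrable on $\mathbb R_+$. By Gronwall's inequality, $\|\nabla U\|$ is bounded on $[0,T^*)$. The bound depends on $\varepsilon$, but it suffices to give $T^*=\infty$. Uniqueness among Leray–Hopf solutions follows from Lemma A.2. This proves Theorem 2.1. $\square$

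## 4. Proof of Theorem 2.2

We have $U^{\rm L}=W+R^0$, and hence $U-U^{\rm L}=-B(W+R,W+R)$. By (3.18), (3.22) and (3.23),

$$
\|U-U^{\rm L}\|_X\le|\!|\!|U-U^{\rm L}|\!|\!|\lesssim\varepsilon^{2s}+\varepsilon^{6s}\lesssim\varepsilon^{2s}.
$$

This gives the first assertion. Lemma 3.2 and (2.1) give $\|U^{\rm L}\|_X\lesssim\varepsilon^{-s}$. Therefore

$$\|v\|_{L^2(Q)}\le\varepsilon^\beta\|U\|_X\lesssim\varepsilon^{\beta-s}\le\varepsilon^{1/40}.\qquad\square$$

## 5. Proof of Theorem 2.3

The container is now arbitrary. We drop the superscript $\varepsilon$ and put $E_1:=E_0+E_0^2$.

### 5.1. Estimates in time frequency

The energy inequality gives $\|U\|_E\lesssim E_0$. By the three-dimensional Ladyzhenskaya inequality,

$$
\|N(U,U)\|_{L^{4/3}_t\mathcal V^*}\lesssim\|U\|^2_{L_t^{8/3}L^4(\Omega)}\lesssim E_0^2 .
$$

Extend $U$ by zero to $t<0$. Its Fourier transform satisfies (3.11) with

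$$\hat F=U^0+(\hat f,0)-\widehat{N(U,U)}.$$

By the Hausdorff–Young inequality for Hilbert-valued functions, the three terms lie in $L^\infty_\tau\mathcal V^*$, $L^2_\tau\mathcal V^*$ and $L^4_\tau\mathcal V^*$ respectively, with norms $O(E_1)$. So for $T\ge1$,

$$
\int_{|\tau|\le T}\|\hat F\|_*^2\,d\tau\lesssim TE_1^2,\qquad
\int_{|\tau|\ge T}\frac{\|\hat F\|_*\|\nabla\hat U\|}{|\tau|}\,d\tau\lesssim T^{-1/2}E_1^2 .\tag{5.1}
$$

First take $T=\varepsilon^{-3/2}$. By (3.12) and Hölder's inequality,

$$
\int_{|\tau|\le T}\|\hat v\|^2\,d\tau\lesssim\varepsilon^{1/9}T^{1/18}E_1^2=\varepsilon^{1/36}E_1^2 .
$$

Pairing (3.11) with $\hat U$ and taking imaginary parts gives

$$
\|\hat U\|^2\lesssim(\varepsilon\tau)^{-2}\|\nabla\hat U\|^2+|\tau|^{-1}\|\hat F\|_*\|\nabla\hat U\|.
$$

The frequencies $|\tau|\ge T$ therefore contribute $O((\varepsilon+\varepsilon^{3/4})E_1^2)$. This proves (2.3).

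Next pair (3.11) with $(-\hat v,\hat H)$. The singular term contributes

$$
\varepsilon^{-1}\big(\langle\partial_e\hat H,\hat v\rangle-\langle\partial_e\hat v,\hat H\rangle\big)=2\varepsilon^{-1}\operatorname{Re}\langle\partial_e\hat H,\hat v\rangle,
$$

which is real. Taking imaginary parts, we find

$$|\tau|\,\big|\|\hat H\|^2-\|\hat v\|^2\big|\le\|\hat F\|_*\|\nabla\hat U\|.$$

By (2.3) and (5.1), for every $T\ge1$,

$$
\int_{|\tau|\ge T}\|\hat H\|^2\,d\tau\lesssim(\varepsilon^{1/36}+T^{-1/2})E_1^2 .\tag{5.2}
$$

### 5.2. Identification of the limit

Along any sequence $\varepsilon\to0$, a subsequence of $H^\varepsilon$ converges weakly in $L^2_t\mathcal V_2$ to some $\bar H$. For fixed $T$, the part of $H^\varepsilon$ with time frequencies $|\tau|\le T$ is bounded in $H^1(\mathbb R\times\Omega)$. Rellich's theorem and (5.2) show that the convergence is strong in $L^2((0,T_0)\times\Omega)$ for every $T_0<\infty$.

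Multiply the momentum equation by $\varepsilon$ and pass to the limit. This gives $\langle\partial_e\bar H,\varphi\rangle=0$ for all $\varphi\in\mathcal V_1$. So $\bar H(t)\in\mathcal K$ for almost every $t$.

Now test the induction equation with $\psi\in\mathcal K$. The singular term vanishes identically, because

$$\langle\partial_ev^\varepsilon,\psi\rangle=-\langle v^\varepsilon,\partial_e\psi\rangle=0.$$

The nonlinear term is bounded in $L^1_t$ by

$$
C\|v^\varepsilon\|_{L^2_tL^3}\|H^\varepsilon\|_{L^2_tL^6}\|\nabla\psi\|,
$$

which tends to zero by (2.3) and interpolation.

Hence $\bar H$ is a weak solution of (2.2), including the initial condition. This linear problem is coercive and has a unique solution in $L^2_t\mathcal K$. So $\bar H=H^\infty$, and the whole family converges. $\square$

## Appendix A. The functional setting

**Lemma A.1.** *In any container,*

$$
\|U\|\lesssim\|\nabla U\|\quad(U\in\mathcal V),\tag{A.1}
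$$

$$
\|U\|_{H^2(\Omega)}\lesssim\|LU\|\quad(U\in D(L)).\tag{A.2}
$$

*Proof.* For the velocity, these are Poincaré's inequality and the classical $H^2$ estimate for the Stokes system [6, Chapter IV].

Let $H\in\mathcal V_2$ and $j:=\operatorname{curl}H$. The spatial Fourier transforms satisfy $|\hat H(\xi)|=|\hat j(\xi)|/|\xi|$. Since $j$ is supported in $\overline\Omega$, both $\hat j$ and its derivatives in the non-periodic frequencies are $O(\|j\|)$. Only small $\xi$ need attention.

- In $\mathbb R^3$, the function $|\xi|^{-2}$ is locally integrable.
- In the periodic cases, small $\xi$ range over $\mathbb R^2$ or $\mathbb R$. The condition $H\in L^2$ then forces $\hat j(0)=0$, so $|\hat H|\lesssim\|j\|$ near the origin.

This proves (A.1).

Now let $g$ be the magnetic component of $LU$. Testing with Leray projections of fields in $C_c^\infty(\Omega)$ gives $\nu\operatorname{curl}j=g$ in $\Omega$. Since $j$ is divergence free on $\mathbb M$ and vanishes outside $\overline\Omega$, we also have $j\cdot n=0$ on the wall. Friedrichs' div–curl inequality yields

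$$\|j\|_{H^1(\Omega)}\lesssim\|g\|+\|j\|\lesssim\|g\|.$$

On $\mathbb M$ we have

$$
\Delta H=-\mathbf 1_\Omega\operatorname{curl}j+(n\times j)\,\delta_{\partial\Omega}.
$$

Choose $a\in H^2(\Omega)\cap H^1_0(\Omega)$ with $\partial_na=-n\times j$ and $\|a\|_{H^2}\lesssim\|j\|_{H^1(\Omega)}$. Then $\Delta(H-a\mathbf 1_\Omega)\in L^2(\mathbb M)$, with norm $O(\|g\|)$. This proves (A.2). $\square$

Lemma A.1 gives

$$
\|N(U,U)\|\lesssim\|\nabla U\|^{3/2}\|LU\|^{1/2},\qquad \|N(U,U')\|_*\lesssim\|U\|_{L^4(\Omega)}\|U'\|_{L^4(\Omega)}.
$$

For fixed $\varepsilon$, the term $\varepsilon^{-1}A$ is skew-symmetric and of lower order. The classical Navier–Stokes arguments therefore apply to (1.3) and give the following standard statement. See [14], and see [16] for the same arguments with conducting walls.

**Lemma A.2.** *Fix $\varepsilon>0$, $U^0\in\mathcal V$ and $f\in L^2(Q)$. Problem (1.3) has a unique maximal strong solution, defined on an interval $[0,T^*)$. If $T^*<\infty$, then $\|\nabla U(t)\|$ is unbounded as $t\to T^*$. Every Leray–Hopf solution with the same data coincides with it on $[0,T^*)$.*
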